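\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}

\newcommand{\id}{I}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}[1]{\|#1\|_\infty}
\newcommand{\fr}[1]{\|#1\|_F}
\newcommand{\md}{\|\hat\Omega-\Omega\|_{\mathrm{md},\mathbb{T}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the performance guarantees for genESPRIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frequency estimation from a noisy scalar signal becomes unstable when the frequencies cluster.
Fuksa, Eisert and Roth recently proved that genESPRIT, an algorithm for $N\times N$ matrix exponential time-series, is free of this instability on unitary data.
We give a short, self-contained proof of their theorem.
Averaging the equations that define the algorithm shows that the estimated propagator is similar to the true one, up to a covariance and a boundary term.
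This identity replaces the perturbation expansions and commutator estimates of the original proof.
It also removes one hypothesis and improves the bound on the matching distance by a factor $\sqrt N$.
For $L$ samples with effective entrywise noise variance $\sigma^2$, the gain is a factor $N$ once $L\sigma^2N^2\ge1$.
Below this threshold, one assertion of the original theorem can fail for the explicit parameters proposed with it.
We give an example, and show that a larger noise parameter, which agrees with the original one above the threshold, restores the assertion.
\end{abstract}

\begin{IEEEkeywords}
ESPRIT, genESPRIT, matrix time-series, eigenvalue perturbation, non-asymptotic analysis.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{S}{ubspace} methods such as ESPRIT~\cite{roy} recover the frequencies of a signal from the leading singular vectors of a Hankel matrix of samples.
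For scalar signals, their accuracy depends on how far apart the frequencies are.
Li, Liao and Fannjiang~\cite{llf} and Huang and Liu~\cite{huang} quantify the loss for clustered frequencies.
For separated frequencies and random noise, Ding, Epperly, Lin and Zhang~\cite{ding} obtain the optimal rate $\tilde{\mathcal O}(L^{-3/2})$ in the number of samples $L$.

Matrix data behave differently.
Suppose that we observe
\begin{equation}\label{eq:model}
y[\ell]=x[\ell]+\eta[\ell],\qquad x[\ell]=Ae^{i\ell\Omega}B,\qquad \ell=0,\dots,L-1,
\end{equation}
where $A,B\in\mathbb C^{N\times N}$ are unitary, $\Omega=\diag(\omega_0,\dots,\omega_{N-1})$ is real and $\eta[\ell]$ is noise.
The goal is to find the frequencies $\omega_j$ and the \emph{propagator} $\Phi\coloneqq e^{iG}$ of the \emph{generator} $G\coloneqq A\Omega A^\dag$.
The genESPRIT algorithm was designed for this purpose by Hangleiter et al.~\cite{hangleiter}.
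Fuksa, Eisert and Roth~\cite[Theorem~3]{fer} bounded its errors by $\tilde{\mathcal O}(L^{-1/2})$ for the propagator and $\tilde{\mathcal O}(L^{-1})$ for the frequencies, with no assumption on the spacing.

The faster rate for the frequencies is the delicate part.
In ref.~\cite{fer}, which contains the only proof we know of, the singular vectors are first controlled through Wedin's theorem~\cite{wedin}.
The propagator error is then expanded to second order and split into three terms, one of which is a commutator.
That term is removed by conjugating with a matrix exponential and estimating the resulting Taylor series.
Finally, the eigenvalues are matched by a theorem of Sun~\cite{sun}, at the cost of a factor $N$.

In this work, we read the conjugating matrix directly off the algorithm.
GenESPRIT averages matrices $T_p$ which satisfy exact relations $T_pW_p=W_{p+1}\Phi$, with $W_p$ close to the identity.
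The mean of these relations says that the mean of the $W_p$ conjugates the output of the algorithm to $\Phi$, up to a covariance and a boundary term.
Both are small, and nothing has to be expanded.

Several ingredients come from earlier work.
The insight that the leading error is a change of basis plus a boundary term is due to ref.~\cite{fer}, as are the concentration estimates, which follow Liao~\cite{liao}.
We handle the singular vectors through the defining equations of the singular value decomposition.
This device appears in the appendix of ref.~\cite{fer}, and Huang and Liu~\cite[Lemma~2.3]{huang} use it for ordinary ESPRIT in essentially the form needed here.
To match eigenvalues, we adapt an argument of Kahan~\cite{kahan75} from Hermitian to unitary matrices.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:alg} recalls the algorithm.
The guarantees are stated and proved in Section~\ref{sec:guarantees} and discussed in Section~\ref{sec:discussion}.
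The appendix contains the low-noise counterexample, on which the proof does not depend.

\section{Notation}\label{sec:notation}

We write $[k]=\{0,\dots,k-1\}$.
The adjoint, pseudoinverse, operator norm, Frobenius norm and least singular value of a matrix $X$ are $X^\dag$, $X^+$, $\op X$, $\fr X$ and $\sigma_{\min}(X)$.
Eigenvalues are listed with algebraic multiplicity.
Frequencies are compared modulo $2\pi$, in the arc-length distance $\|\cdot\|_{\mathbb T}\le\pi$.
The matching distance $\md$ is the minimum of $\max_j\|\hat\omega_j-\omega_j\|_{\mathbb T}$ over all orderings of the estimates $\hat\omega_j$.
For $z\neq0$ we have
\begin{equation}\label{eq:arc}
\|\arg z-\omega\|_{\mathbb T}\le\pi|z-e^{i\omega}|,
\end{equation}
because replacing $z$ by $z/|z|$ at most doubles its distance from $e^{i\omega}$, and an arc is at most $\pi/2$ times its chord.

We use three textbook facts~\cite{bhatia}.
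Adding $E$ to a matrix moves each singular value by at most $\op E$ (Weyl).
If $X$ is normal, each eigenvalue of $Y$ is within $\op{X-Y}$ of an eigenvalue of $X$ (Bauer--Fike).
If $X$ and $Y$ are both normal, their eigenvalues can be paired so that the squared distances sum to at most $\fr{X-Y}^2$ (Hoffman--Wielandt).

\section{GenESPRIT algorithm}\label{sec:alg}

Fix an integer $1<K\le L/2$ and put
\[
m\coloneqq L-K,\qquad M\coloneqq m+1,\qquad P\coloneqq KM,
\]
so that $K<M\le2m$.
Let $\mathcal H_K(y)$ be the block Hankel matrix with blocks $y[p+q]$, where $p\in[M]$ and $q\in[K]$.
The algorithm computes its rank-$N$ truncated singular value decomposition $U\Sigma V^\dag$ and cuts $U$ and $V$ into $N\times N$ blocks $U[p]$ and $V[q]$.
With $a[p,q]\coloneqq U[p]\Sigma V[q]^\dag$, it forms
\begin{equation}\label{eq:alg}
\mathcal A\coloneqq\frac1{Km}\sum_{p\in[m],\,q\in[K]}a[p+1,q]\,a[p,q]^+ .
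\end{equation}
It returns $\hat G=-i\ln\mathcal A$ and $\hat\Omega=\diag(\hat\omega_j)$, where the $\hat\omega_j$ are the arguments of the eigenvalues of $\mathcal A$ (with $\arg0\coloneqq0$).
We state the propagator bound for $\mathcal A$, which equals $e^{i\hat G}$ whenever the logarithm exists.

\section{Performance guarantees}\label{sec:guarantees}

We assume that the $\eta[\ell]$ are independent and that, for some $\lambda,\sigma>0$,
\begin{equation}\label{eq:noise}
\mathbb E\,\eta[\ell]=0,\qquad \op{\eta[\ell]}\le\lambda,\qquad
\max\left(\op{\mathbb E\,\eta[\ell]^\dag\eta[\ell]},\ \op{\mathbb E\,\eta[\ell]\eta[\ell]^\dag}\right)\le N\sigma^2 .
\end{equation}
Given a failure probability $\delta\in(0,1)$, set
\[
\tau\coloneqq\ln\frac{2(L+1)N}{\delta},\qquad
t_n\coloneqq\frac{\lambda\tau}3+\sqrt{\frac{\lambda^2\tau^2}9+2nN\sigma^2\tau}.
\]
Note that $t_n$ increases with $n$, while $t_n/n$ decreases.

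\begin{theorem}[Guarantees for genESPRIT]\label{thm:main}
Run genESPRIT with $1<K\le L/2$ on data satisfying \eqref{eq:model} and \eqref{eq:noise}.
Choose $f$ with $t_M\le f<\sqrt P$, put
\[
g\coloneqq\frac f{\sqrt P-f},\qquad \beta\coloneqq\frac{2t_K}K+g^2\sqrt M,
\]
and suppose that $\beta<\rho\coloneqq\sqrt{1-2g^2}$.
With $c_0=40\pi(e^2-1)$ and $c_1=4\pi e^2$, let
\[
\xi\coloneqq c_0\xi_0+c_1\xi_1,\qquad
\xi_0\coloneqq\frac{Ng^2}{\rho(\rho-\beta)},\qquad
\xi_1\coloneqq\frac\beta{m\rho}.
\]
Then, with probability at least $1-\delta$, all of the following hold.
\begin{enumerate}
\item[(a)] $\fr{\mathcal A-e^{iG}}\le 2g\sqrt{2N}/(\rho-\beta)$.
\item[(b)] $\md\le\sqrt N\,\xi$, and every estimate is within $\xi$ of a true frequency.
\item[(c)] If $f\ge N^{-1/2}$, then $\md\le\xi$. In particular, every true frequency is within $\xi$ of an estimate.
\end{enumerate}
\end{theorem}

\noindent
All bounds increase with $\beta$, so they remain valid if $\beta$ is replaced by a larger number below $\rho$.

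Theorem~3 of ref.~\cite{fer} asserts the existence of $f$ and $\beta$, of prescribed orders, with the following properties.
If $\beta<\rho$, the propagator error is at most twice the bound in (a).
If also $2g\sqrt N<\rho$, then every true frequency is within $\xi$ of an estimate and $\md\le N\xi$.
All of this follows from (a) and (c), without the second hypothesis, on taking
\begin{equation}\label{eq:f}
f=\max\left(t_M,\,N^{-1/2}\right).
\end{equation}
It remains to check the orders.
Those in ref.~\cite{fer} contain neither $K$ nor $\lambda$, and refer to $K\in\Theta(L)$ and large $L$.
Since $t_M^2\ge LN\sigma^2$, we have $f=t_M$ as soon as $L\sigma^2N^2\ge1$.
Substitution then gives
\[
f\in\mathcal O\big(\sqrt{\sigma^2NL\tau}\big),\qquad
\beta\in\mathcal O\bigg(\frac{\sqrt{\sigma^2N\tau}+\sigma^2N\tau}{\sqrt L}\bigg),\qquad
\xi\in\mathcal O\bigg(\frac{\sigma^2N^2\tau}L+\frac{\sigma\sqrt{N\tau}}{L^{3/2}}\bigg),
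\]
and the bound in (a) is $\mathcal O(\sigma N\sqrt{\tau/L})$.
These are at least as good as the prescribed orders.

The lemmas of ref.~\cite{fer} also specify explicit functions, namely $f=t_M$ and, in place of $\beta$,
\begin{equation}\label{eq:betaprime}
\beta'=g+g^2\sqrt{2M}+(1+g)\frac{t'}K,\qquad
t'=\frac{4\lambda\tau'}3+\sqrt{\frac{16\lambda^2\tau'^2}9+8KN\sigma^2\tau'},\qquad
\tau'=\ln\frac{4NL}\delta .
\end{equation}
As $\tau'\ge\tau$, we have $t'\ge2t_K$ and $\beta'\ge\beta$.
Hence Theorem~\ref{thm:main} gives every assertion for these functions as well, with one exception.
When $t_M<N^{-1/2}$, it does not place an estimate within $\xi$ of every true frequency.
That assertion is false in general, as the appendix shows.
(The Bauer--Fike step in ref.~\cite{fer} yields the converse inclusion, which is the one in (b).)

We now prove Theorem~\ref{thm:main}.

\subsection{Bounding the noise}

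Probability enters only through the following lemma.
Write $E\coloneqq\mathcal H_K(\eta)$.

\begin{lemma}[Noise bounds]\label{lem:noise}
With probability at least $1-\delta$, we have $\op E\le t_M$ and, for all $p\in[M]$ and $q\in[K]$,
\[
\Big\|\sum_{k\in[K]}\eta[p+k]\,x[k]^\dag\Big\|_\infty\le2t_K,\qquad
\Big\|\sum_{k\in[M]}\eta[q+k]^\dag x[k]\Big\|_\infty\le2t_M .
\]
\end{lemma}

\begin{proof}
Let $Z_k$ be independent centred $d_1\times d_2$ matrices with $\op{Z_k}\le\lambda$, and let $v$ bound the operator norms of $\sum\mathbb E Z_kZ_k^\dag$ and $\sum\mathbb EZ_k^\dag Z_k$.
The matrix Bernstein inequality~\cite[Theorem~1.6.2]{tropp} states that
\[
\Pr\Big[\Big\|\sum Z_k\Big\|_\infty\ge t\Big]\le(d_1+d_2)\exp\Big(-\frac{t^2/2}{v+\lambda t/3}\Big).
\]
For $v=nN\sigma^2$, the exponent equals $-\tau$ at $t=t_n$ and is at most $-2\tau$ at $t=2t_n$.

We have $E=\sum_\ell\Pi_\ell\otimes\eta[\ell]$, where $\Pi_\ell$ is the $M\times K$ indicator matrix of $p+q=\ell$.
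Here $\op{\Pi_\ell}=1$, $\sum\Pi_\ell\Pi_\ell^\dag=K\id$ and $\sum\Pi_\ell^\dag\Pi_\ell=M\id$, so we may take $n=M$.
For the $M+K=L+1$ sums in the statement we may take $n=K$ and $n=M$ respectively, since each $x[k]$ is unitary.
The total failure probability is at most $(L+1)N(e^{-\tau}+2e^{-2\tau})\le\delta$.
\end{proof}

From now on we work on this event.

\subsection{Blocks of the singular vectors}

\begin{lemma}[Form of the blocks]\label{lem:blocks}
The matrices $\Sigma$, $U[p]$ and $V[q]$ are all invertible, and
\[
K^{-1/2}U[p]\Sigma=\Phi^pC+F_p\qquad(p\in[M]),
\]
where $\sigma_{\min}(C)\ge\rho$, $\op{F_p}\le\beta$ and $\sum_{p\in[M]}\fr{F_p}^2\le NMg^2$.
\end{lemma}

\begin{proof}
Define $V_0$ by $V_0^\dag=K^{-1/2}\begin{bmatrix}x[0]&\cdots&x[K-1]\end{bmatrix}$, so that $V_0^\dag V_0=\id$.
The $p$-th block row of $\mathcal H_K(x)$ is $\sqrt K\,\Phi^pV_0^\dag$.
Thus $\mathcal H_K(x)$ has $N$ singular values equal to $\sqrt P$, and Weyl's inequality gives $\sigma_{\min}(\Sigma)\ge\sqrt P-f>0$.

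Write $V=V_0C+Q$ with $C=V_0^\dag V$.
The projector $\id-V_0V_0^\dag$ annihilates $\mathcal H_K(x)^\dag$.
Applying it to $V\Sigma=\mathcal H_K(y)^\dag U$ yields $Q=(\id-V_0V_0^\dag)E^\dag U\Sigma^{-1}$, whence $\op Q\le g$.
Since $C^\dag C=\id-Q^\dag Q$, we get $\sigma_{\min}(C)\ge\rho$.

Let $E_p$ be the $p$-th block row of $E$.
The equation $U\Sigma=\mathcal H_K(y)V$ gives the claimed form with
\begin{equation}\label{eq:F}
F_p=K^{-1/2}E_pV=\frac1K\sum_{k\in[K]}\eta[p+k]\,x[k]^\dag C+K^{-1/2}E_pQ .
\end{equation}
Using Lemma~\ref{lem:noise}, $\op C\le1$ and $f\le g\sqrt{KM}$, we obtain
\[
\op{F_p}\le\frac{2t_K}K+\frac{fg}{\sqrt K}\le\beta,\qquad
\sum_{p\in[M]}\fr{F_p}^2=\frac{\fr{EV}^2}K\le\frac{Nf^2}K\le NMg^2 .
\]
As $\beta<\rho$, each $U[p]$ is invertible.
The same argument applies to the adjoint series $y[\ell]^\dag$ with $K$ and $M$ exchanged, because $\mathcal H_M(y^\dag)=\mathcal H_K(y)^\dag$.
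There $\beta$ is replaced by $2t_M/M+g^2\sqrt K\le\beta$, so each $V[q]$ is invertible too.
\end{proof}

\subsection{Guarantees for the propagator}

Let $\langle\cdot\rangle$ denote the mean over $p\in[m]$.
By Lemma~\ref{lem:blocks}, the definition \eqref{eq:alg} reduces to $\mathcal A=\langle T_p\rangle$, where $T_p\coloneqq U[p+1]U[p]^{-1}$ satisfies
\begin{equation}\label{eq:T}
T_p(\Phi^pC+F_p)=\Phi^{p+1}C+F_{p+1}.
\end{equation}
Hence $T_p-\Phi=(F_{p+1}-\Phi F_p)(\Phi^pC+F_p)^{-1}$, and the inverse has operator norm at most $1/(\rho-\beta)$.
Since $M\le2m$, both $\langle\fr{F_p}^2\rangle$ and $\langle\fr{F_{p+1}}^2\rangle$ are at most $2Ng^2$.
Splitting the mean square error into squared bias and variance, we find
\begin{equation}\label{eq:var}
\fr{\mathcal A-\Phi}^2+\big\langle\fr{T_p-\mathcal A}^2\big\rangle
=\big\langle\fr{T_p-\Phi}^2\big\rangle\le\frac{8Ng^2}{(\rho-\beta)^2}.
\end{equation}
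The bound on the first term is (a).
The bound on the second will control the spectrum.

\subsection{Guarantees for the spectrum}

Distances on the circle never exceed $\pi$, so we may assume that $\xi<\pi$.
All we use about the constants is that $\xi\ge800\xi_0+90\xi_1$.

Put $Y_p\coloneqq F_pC^{-1}\Phi^{-p}$, so that $\op{Y_p}\le\beta/\rho$ and $\langle\fr{Y_p}^2\rangle\le2Ng^2/\rho^2$.
Multiplying \eqref{eq:T} on the right by $C^{-1}\Phi^{-p}$ gives
\begin{equation}\label{eq:intertwine}
T_p(\id+Y_p)=(\id+Y_{p+1})\Phi .
\end{equation}
Now take the mean over $p$.
With $W\coloneqq\id+\langle Y_p\rangle$, the result is the exact identity
\begin{equation}\label{eq:key}
\mathcal AW-W\Phi=\frac{(Y_m-Y_0)\Phi}m-\big\langle(T_p-\mathcal A)Y_p\big\rangle .
\end{equation}
The first term on the right has operator norm at most $2\xi_1$.
By Cauchy--Schwarz and \eqref{eq:var}, the second has Frobenius norm at most $4\xi_0$.
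Moreover, $\op{W-\id}\le g\sqrt{2N}/\rho\le\sqrt{2\xi_0}\le\frac12$, so $\op{W^{-1}}\le2$.
The matrix $S\coloneqq W^{-1}\mathcal AW$ therefore has the same eigenvalues as $\mathcal A$ and satisfies
\begin{equation}\label{eq:S}
\op{S-\Phi}\le8\xi_0+4\xi_1\le\frac\xi{20}<\frac12,\qquad
\fr{S-\Phi}\le8\xi_0+4\sqrt N\xi_1 .
\end{equation}
By Bauer--Fike and \eqref{eq:arc}, every estimate is within $\xi$ of a true frequency.
To pair the two spectra we use the following lemma.

\begin{lemma}[Spectra of nearly unitary matrices]\label{lem:unitary}
Let $\Phi$ be unitary and $\op{S-\Phi}\le\frac12$.
Then the eigenvalues of $S$ and $\Phi$ can be paired so that the squared distances sum to at most $5\fr{S-\Phi}^2$.
\end{lemma}

\begin{proof}
We have $\op{S^{-1}}\le2$ and $S^{-1}-\Phi^\dag=S^{-1}(\Phi-S)\Phi^\dag$.
Hence $S'\coloneqq(S^{-1})^\dag$ satisfies $\fr{S'-\Phi}\le2\fr{S-\Phi}$.
Choose an orthonormal basis in which $S$ is upper triangular, and let $D$ be the diagonal part of $S$.
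Then $S'$ is lower triangular.
So $D$ agrees with $S$ on and below the diagonal, and with $S'$ above it.
Therefore
\[
\fr{D-\Phi}^2\le\fr{S-\Phi}^2+\fr{S'-\Phi}^2\le5\fr{S-\Phi}^2 .
\]
Apply Hoffman--Wielandt to the normal matrices $D$ and $\Phi$.
\end{proof}

Combining Lemma~\ref{lem:unitary} with \eqref{eq:arc}, \eqref{eq:S} and $\pi\sqrt5<8$, we can order the estimates so that
\begin{equation}\label{eq:l2}
\Big(\sum_{j\in[N]}\|\hat\omega_j-\omega_j\|_{\mathbb T}^2\Big)^{1/2}\le64\xi_0+32\sqrt N\xi_1 .
\end{equation}
The right-hand side is at most $\sqrt N\xi$, which proves (b).

Finally, suppose that $f\ge N^{-1/2}$.
Then $t_K\le f\le\sqrt Nf^2\le\sqrt NKMg^2$, and so $\beta\le3\sqrt NMg^2\le6\sqrt Nmg^2$.
It follows that $\sqrt N\xi_1\le6Ng^2/\rho\le6\xi_0$.
The right-hand side of \eqref{eq:l2} is now at most $256\xi_0\le\xi$.
This proves (c) and completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

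\section{Discussion}\label{sec:discussion}

Identity \eqref{eq:key} explains why the frequencies converge faster than the propagator.
The matrices $T_p$ and $\id+Y_p$ each fluctuate by $\tilde{\mathcal O}(L^{-1/2})$, so their covariance is $\tilde{\mathcal O}(L^{-1})$.
The boundary term is $\tilde{\mathcal O}(L^{-3/2})$.
The rest of the error is the change of basis $W$, which does not move eigenvalues.
Since we never divide by a difference of frequencies, their spacing plays no role.

Lemma~\ref{lem:unitary} is the source of the better dependence on $N$.
For an arbitrary perturbation of a normal matrix, Sun's bound~\cite{sun} has $N$ in place of the constant $5$.
For Hermitian matrices, Kahan~\cite{kahan75} obtained the constant $2$; see ref.~\cite{xu} for an account of these results and their refinements.
In the Hermitian case one compares a triangular matrix with its adjoint, and we have used the inverse adjoint instead.
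We did not find this variant in the literature, but it may well be known.

The authors of ref.~\cite{fer} conjecture that the factor $N$ in their matching distance bound is unnecessary.
Part (c) confirms this whenever $L\sigma^2N^2\ge1$, and \eqref{eq:l2} then controls even the Euclidean norm of the vector of errors, provided that $\xi<\pi$.
The appendix shows that, for their explicit parameters, the factor cannot be replaced by a constant at all noise levels.

\section{Conclusions}

The guarantees for genESPRIT on unitary data follow from the matrix Bernstein inequality, elementary perturbation theory and the single averaged identity \eqref{eq:key}.
We have not improved the rate $\tilde{\mathcal O}(L^{-1})$ for the frequencies.
By \eqref{eq:key}, the covariance term is the only obstacle to the rate $\tilde{\mathcal O}(L^{-3/2})$.

\appendix[A counterexample at very low noise]

We show that the condition on $f$ in Theorem~\ref{thm:main}(c) cannot be dropped.
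The construction is modelled on Kahan's examples~\cite{kahan73,kahan75}, in which a perturbation of a Hermitian matrix moves an eigenvalue by about $\ln N$ times its norm.

\begin{proposition}[Failure of the reverse inclusion]
Fix an even $L>56c_1$ and put $K=L/2$, $N=2^L$ and $\delta=2^{-L-1}$.
Define $\xi$ using $f=t_M$ and the function $\beta'$ of \eqref{eq:betaprime}.
For all sufficiently small $\lambda$, there are data satisfying \eqref{eq:model}, \eqref{eq:noise}, $\beta'<\rho$ and $2g\sqrt N<\rho$ for which, with probability at least $2\delta$, some true frequency is farther than $\xi$ from every estimate.
\end{proposition}

\begin{proof}
Let $J$ be the strictly upper triangular $N\times N$ matrix with $J_{jk}=1/(k-j)$ for $k>j$.
Hilbert's inequality~\cite{mv} states that $\op{J-J^\dag}\le\pi$.
With independent uniform signs $\varepsilon_\ell$, take
\[
G=\frac{4\lambda}{\pi L}(J+J^\dag),\qquad x[\ell]=e^{i\ell G},\qquad
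\eta[\ell]=\lambda\varepsilon_\ell Z,\qquad Z=\frac i\pi(J-J^\dag).
\]
Then \eqref{eq:noise} holds with $N\sigma^2=\lambda^2$.
In what follows, $\lambda\to0$ with $L$ fixed.

Since $L\le\tau\le\tau'\le3L$, we have $\lambda L\le t_K\le t_M\le4\lambda L$ and $t'\le10\lambda L$.
Thus $g\le8\lambda+\mathcal O(\lambda^2)$ and $\beta'\le28\lambda+\mathcal O(\lambda^2)$.
Both hypotheses hold for small $\lambda$, and
\[
\xi\le\frac{56c_1}L\lambda+\mathcal O(\lambda^2)<\lambda .
\]
Because $\sum_\ell\op{\eta[\ell]}\le\lambda L\le t_K$, the bounds of Lemma~\ref{lem:noise} hold for every choice of signs.

With probability $2^{-L}=2\delta$, the first $K$ signs are $-1$ and the last $K$ are $+1$.
In that case \eqref{eq:F} gives $Y_0=-\lambda Z+\mathcal O(\lambda^2)$ and $Y_m=\lambda Z+\mathcal O(\lambda^2)$.
By \eqref{eq:intertwine}, $T_p=\id+iG+Y_{p+1}-Y_p+\mathcal O(\lambda^2)$, and so
\[
\mathcal A=\id+iG+\frac{4\lambda}LZ+\mathcal O(\lambda^2)=\id+\frac{8i\lambda}{\pi L}J+\mathcal O(\lambda^2).
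\]
The matrix $(\mathcal A-\id)/\lambda$ thus tends to a nilpotent matrix.
By continuity of eigenvalues, every estimate is $o(\lambda)$.

On the other hand, testing on the all-ones vector shows that $J+J^\dag$ has an eigenvalue of at least
\[
\frac2N\sum_{d=1}^N\frac{N-d}d\ge2(\ln N-1).
\]
Hence $G$ has an eigenvalue $\kappa\lambda$, where $\kappa\ge\frac8\pi(\ln2-1/L)>1$ does not depend on $\lambda$.
For small $\lambda$, this frequency is at distance more than $\lambda>\xi$ from every estimate.
\end{proof}

In this example the error exceeds $\sigma\sqrt NL^{-3/2}\ln(LN/\delta)\le3\lambda L^{-1/2}$ by a factor that is unbounded in $L$.
So no choice of $f$ and $\beta$ can make this assertion hold, with the order of $\xi$ stated in ref.~\cite{fer}, uniformly in $N$, $L$ and $\delta$ as $\sigma\to0$.
That order has to be understood for large $L$, as it is in Section~\ref{sec:guarantees}.

\end{document}
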